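# Ballistic and chaotic delocalization of two interacting particles in the classical Harper model at arbitrarily weak interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two interacting particles in the classical Harper model with potential amplitude $\lambda>2$, where a single particle is confined to one cell. Simulations by Shepelyansky indicate that a moderate interaction makes pairs diffuse, and confinement was expected to return at weak interaction. We prove that there is no interaction threshold. In one dimension, for every $\lambda>2$ and every nonzero Coulomb strength, a set of initial conditions of positive Lebesgue measure gives bound pairs that travel to infinity with nonzero mean velocity. Moreover, at each energy in an interval there are bound pairs following any prescribed walk on the lattice. These orbits carry an invariant measure with positive entropy and a Brownian scaling limit. Both kinds of motion are found near an exact invariant torus, on which the particles are an odd number of half-periods apart.

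## 1 Introduction

The Harper Hamiltonian
$$H_1(p,x)=2\cos p+\lambda\cos x \tag{1}$$
describes a band electron in a magnetic field [1]. For $\lambda>2$ and typical flux and phase, its quantum eigenstates are localized [2,3]. Its classical orbits are confined for a simpler reason. The term $\lambda\cos x$ can change by at most 4 along an orbit, so $x$ cannot cross a full period.

The quantum problem of two interacting particles (TIP) in this model was introduced in [4]. Pairs that propagate in spite of one-particle localization were found numerically in [5,6]. Bourgain and Kachkovskiy proved TIP localization at large amplitude, but for potentials with the symmetry of the cosine their theorem excludes neighbourhoods of certain energies [7].

The closest work to ours is the numerical study of classical TIP by Shepelyansky [8]. At $\lambda=2.5$ and $4.5$, with Coulomb strengths $1\le U\le20$, he observed chaotic bound pairs that diffuse over times up to $10^6$, and called them chaons. He also argued that very weak interaction restores Kolmogorov–Arnold–Moser (KAM) integrability and confinement to one cell. Frahm and Shepelyansky later showed that, without the periodic potential, total momentum near $\pi$ binds a pair even at weak repulsion [9]. To our knowledge, no unbounded TIP orbit has been proved to exist for $\lambda>2$.

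Here we prove that chaons exist, and stay bound for all time, for every $\lambda>2$ and every $U\ne0$. We also prove that a set of positive Lebesgue measure moves ballistically. Thus weak interaction does not confine all orbits, or even almost all of them.

The proof joins orbit segments near saddles by Shilnikov's boundary value method [10], as Turaev and Shilnikov did for Hamiltonian saddle loops [11]. Stable orbits at turning points of the energy along a periodic family are familiar from saddle-focus loops [12]. Stable orbits that cross separatrices were found in slow-fast systems, under symmetry and genericity assumptions, in [13]. Our saddles have double real eigenvalues, and we derive the estimates needed for this case.

Section 2 states the result and Section 3 describes the invariant torus. Sections 4 and 5 construct the orbit segments, which are joined into chaotic orbits in Section 6 and ballistic ones in Section 7. Section 8 treats short range interactions and two dimensions (2D), and Section 9 is a discussion.

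## 2 TIP with arbitrary interaction strength in 1D

The one-dimensional (1D) TIP Hamiltonian is
$$H=2(\cos p_1+\cos p_2)+\lambda(\cos x_1+\cos x_2)+W(x_2-x_1), \tag{2}$$
with momenta taken modulo $2\pi$. Let $r_0$ be an odd multiple of $\pi$ near which $W$ is real analytic, and put
$$E_0=W(r_0),\qquad F=W'(r_0),\qquad c=W''(r_0). \tag{3}$$
For $\lambda>2$ let $F_*\in(0,\lambda)$ be the root of
$$\sqrt{\lambda^2-F_*^2}-F_*\arccos(F_*/\lambda)=2 . \tag{4}$$
The root is unique because the left side decreases from $\lambda$ to $0$.

We call an orbit *$\delta$-bound* if $|x_2-x_1-r_0|<\delta$ for all $t\in\mathbb R$. A *walk* is a sequence of integers $(j_n)_{n\in\mathbb Z}$ with $j_{n+1}-j_n=\pm1$.

**Theorem.** *Let $\lambda>2$, $c\neq0$, $|F|\notin\{F_*,\lambda\}$ and $\delta>0$.*

*(a) The $\delta$-bound orbits with $|H-E_0|<\delta$ for which $\lim_{t\to\infty}x_1(t)/t$ exists and is positive fill a set of positive Lebesgue measure. The same holds with a negative limit.*

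*(b) Suppose also that $|F|<\lambda$. There are $C,\varepsilon_0>0$ such that the following holds at each energy $E$ with $0<(E-E_0)\operatorname{sign}c<\varepsilon_0$. For every walk there are a $\delta$-bound orbit and times $t_n$ with*
$$|x_1(t)-\pi j_n|\le C\quad(t_n\le t\le t_{n+1}),\qquad 1\le t_{n+1}-t_n\le C\ln\frac1{|E-E_0|}.$$

*(c) Modulo lattice translations, the orbits in (b) can be chosen to form a compact invariant set. This set carries an ergodic invariant probability measure of positive entropy. Under this measure $(x_1(mt)-x_1(0))/\sqrt m$ converges in law, as $m\to\infty$, to a Brownian motion of variance $Dt$, where as $E\to E_0$*
$$D=\frac{2\pi^2\nu/3+o(1)}{\ln(1/|E-E_0|)},\qquad \nu=\sqrt2\,(\lambda^2-F^2)^{1/4}. \tag{5}$$

For the Coulomb interaction $W(r)=U(r^2+b^2)^{-1/2}$ of [8],
$$F=-\frac{Ur_0}{(r_0^2+b^2)^{3/2}},\qquad c=\frac{U(2r_0^2-b^2)}{(r_0^2+b^2)^{5/2}}.$$
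If $U\ne0$, then $c\ne0$ and $|F|<F_*$ for all large $r_0$. This gives the following.

**Corollary.** *For the Coulomb interaction, (a)–(c) hold for every $\lambda>2$, every $b\ge0$ and every $U\neq0$, with any sufficiently large odd multiple $r_0$ of $\pi$.*

For the value $b=1$ used in [8], the choice $r_0=\pi$ gives $|F|\approx0.0877|U|$. At this distance (a) holds for all $U\neq0$ except two values of $|U|$. Parts (b) and (c) hold for $0<|U|\lesssim11.4\lambda$ except one value. This covers arbitrarily small $U$ and all the 1D Coulomb parameters simulated in [8].

## 3 TIP at half-period distance

The substitution
$$x_1=x-\tfrac\rho2,\quad x_2=x+r_0+\tfrac\rho2,\quad p_1=p+\tfrac P2,\quad p_2=\pi-p+\tfrac P2 \tag{6}$$
turns the symplectic form into $dP\wedge dx+d\rho\wedge dp$. We regard $z=(x,p)$ as coordinates and $\xi=(P,\rho)$ as their momenta. Then
$$H=-4\sin p\,\sin\tfrac P2+2\lambda\sin x\,\sin\tfrac\rho2+W(r_0+\rho).$$
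Shifting $x$ and $p$ by $\pi$ and reversing time replaces $W$ by $-W$. Changing the signs of $z$ and $\xi$ replaces $F$ by $-F$ and keeps $c$. We may therefore assume $c>0$ and $F\ge0$.

Write $\varepsilon=H-E_0$. Expansion in $\xi$ gives
$$\varepsilon=\xi\cdot V(z)+\tfrac c2\rho^2+O(|\xi|^3), \tag{7}$$
where
$$V=(G_p,-G_x),\qquad G=2\cos p+f(x),\qquad f(x)=\lambda\cos x-Fx. \tag{8}$$
Hence the surface $\mathcal T=\{\xi=0\}$ is exactly invariant. It is a cylinder, or a torus if $x$ is taken modulo $2\pi$. The flow on it is $\dot z=V$, which conserves $G$.

Let $g=\pm G+\mathrm{const}$. Consider a variation $(\delta z,\delta\xi)$ with $\delta\varepsilon=0$ of a nonconstant orbit on $\mathcal T$. Both $\delta\xi$ and $dg$ annihilate $V$, and both solve the adjoint variational equation of $V$. Thus (7) gives
$$\delta\xi=\kappa\,dg,\qquad \dot\kappa=0,\qquad \frac{d}{dt}\,dg(\delta z)=c\,\kappa\,g_p^2 . \tag{9}$$
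The last expression never changes sign. This drift across the level curves of $G$ is what moves the pair.

Until the end of Section 7 we assume $F<\lambda$ and $F\ne F_*$. With $\alpha=\arcsin(F/\lambda)$, the critical points of $f$ are $X_j=\pi j-(-1)^j\alpha$. Over each $X_j$ the function $G$ has one centre and one saddle $O_j$. The saddle lies at $p=\pi$ for even $j$ and at $p=0$ for odd $j$.

**Lemma 1.** *Each $O_j$ has two homoclinic loops on $\mathcal T$, one in $x>X_j$ and one in $x<X_j$. The loops cut the cylinder into annuli $\mathcal A_j$ between $O_j$ and $O_{j+1}$, and discs $\mathcal D_j$ attached to $O_j$. These regions are filled with closed orbits, apart from one centre in each disc.*

*Proof.* The components of a level set $G=G_0$ correspond, by projection, to those of $\{x:|f(x)-G_0|\le2\}$. The function $f$ falls on $(X_0,X_1)$ by at least $f(0)-f(\pi)\ge2\lambda>4$. It rises on $(X_{-1},X_0)$ by
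$$\Delta=2\sqrt{\lambda^2-F^2}-2F\arccos(F/\lambda),$$
which exceeds 4 exactly when $F<F_*$.

The component through $O_0$ projects onto the interval around $X_0$ on which $f(X_0)-4\le f\le f(X_0)$. On the right this interval ends before $X_1$, giving a loop around the cylinder. If $\Delta>4$, the same happens on the left, and the two loops together bound a disc containing one centre.

If $\Delta<4$, the interval passes over $X_{-1}$, where the level set has no critical point. It ends where $f$ returns to the value $f(X_0)$. The left loop is then contractible and encloses just the centre over $X_{-1}$.

Translations and the symmetry $(x,p)\mapsto(\pi-x,p+\pi)$, which sends $G$ to $-G-\pi F$, give the other saddles. What remains between consecutive saddles is an annulus without critical points. ∎

We label the right loop by $\sigma=+1$ and the left loop by $\sigma=-1$, and call the annuli and discs *families*. Three families meet at each saddle. Two of them, called *inner*, border one loop each. The third, called *outer*, borders both loops. The proof of Lemma 1 gives the following types, which are the same at both ends of an annulus.

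| | $\mathcal A_j$, $j$ even | $\mathcal A_j$, $j$ odd | $\mathcal D_j$ |
|---|---|---|---|
| $F<F_*$ | inner | inner | outer |
| $F_*<F<\lambda$ | inner | outer | inner |

## 4 TIP passage near a saddle

We repeatedly use one form of the contraction principle. Suppose a holomorphic map sends a polydisc, possibly in $\ell^\infty$, into the concentric polydisc four times smaller. By Cauchy's estimate it contracts the smaller one. Its fixed point is therefore unique and nondegenerate, depends holomorphically on parameters, and is real for real data.

### Normal form

Near $O_j$ define $s=(s_1,s_2)$ and $u=(u_1,u_2)$ by
$$\begin{aligned}
x-X_j&=s_1+u_1+\frac{s_2+u_2}\nu, & p-p(O_j)&=(-1)^j\frac\nu2(u_1-s_1),\\
P&=\frac{\nu^2}{2c}(u_2-s_2), & \rho&=-(-1)^j\frac\nu c(s_2+u_2),
\end{aligned} \tag{10}$$
with $\nu$ as in (5). Substitution in (7) gives the leading terms of
$$\begin{gathered}
\dot s=-\Lambda s+O(|s|^2|u|),\qquad \dot u=\Lambda u+O(|u|^2|s|),\qquad \Lambda=\begin{pmatrix}\nu&-1\\0&\nu\end{pmatrix},\\
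\varepsilon=-\mu(s_1u_2+s_2u_1)+O(|s|^2|u|^2),
\end{gathered} \tag{11}$$
where $\mu=\nu^3/c$.

An analytic canonical change tangent to the identity gives the remainders shown. First straighten the stable and unstable manifolds, which are transverse and Lagrangian, to $u=0$ and $s=0$. The flow on each of them has two equal eigenvalues and no resonances, so Poincaré's theorem linearizes it analytically [14]. Apply the cotangent lifts of the two linearizations in turn. The first removes from $H$ the nonquadratic terms linear in $s$. The second removes those linear in $u$, and changes $H$ only by $O(|u||s|^2)$. This proves (11).

We now multiply $s$ and $u$ by a large common constant, which only changes the value of $\mu>0$ in (11). The coordinates then cover as large a ball as we need, and $|\rho|<\delta$ in that ball.

By (10), $\mathcal T$ is tangent to the $(s_1,u_1)$ plane. Its separatrices are analytic invariant curves through the origin of the linear flows on $u=0$ and $s=0$. The only such curve for a Jordan block is the eigenline, so $\mathcal T$ contains the $s_1$ and $u_1$ axes. It follows that on $\mathcal T$ the function $-(-1)^j(G-G(O_j))$ is $s_1u_1$ times a positive function. The inner families have $s_1u_1>0$.

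On the loop $\sigma$ we place an entry section $\{s_1=\sigma\}$ and an exit section $\{u_1=\sigma\}$. Coordinates on them are $(h,\theta,\varepsilon)$, where $h=s_1u_1$. The slope $\theta$ is $s_2/s_1$ at entry and $u_2/u_1$ at exit.

**Lemma 2.** *Let $\sigma,\sigma'=\pm1$, $|\theta|,|\theta'|\le\nu/2$, $|\operatorname{Im}T|\le2/\nu$, and let $\operatorname{Re}T$ be large. There is a locally unique solution with $s(0)=\sigma(1,\theta)$ and $u(T)=\sigma'(1,\theta')$, holomorphic in $(\theta,\theta',T)$. With $q=\sigma\sigma'e^{-\nu T}$, it satisfies*
$$\begin{aligned}
h^{\rm in}&=q\,[1+T\theta'+O(|q|^{1/2})],\\
h^{\rm out}&=q\,[1+T\theta+O(|q|^{1/2})],\\
\varepsilon&=-\mu q\,[\theta+\theta'+T\theta\theta'+O(|q|^{1/2})].
\end{aligned} \tag{12}$$

*Proof.* On the segment $[0,T]$ put $s=e^{-\Lambda t}S$ and $u=e^{-\Lambda(T-t)}Z$. For bounded $S,Z$ we have $|s||u|=O(|T|^2|q|)$, so (11) gives $\dot S,\dot Z=O(|T|^4|q|)$. Integrate $\dot S$ from $0$ and $\dot Z$ from $T$. The resulting integral equations define a contraction, and $S,Z$ differ from their boundary values by $O(|T|^5|q|)$. Since $e^{-\Lambda T}(1,\theta)=e^{-\nu T}(1+T\theta,\theta)$, formulas (12) follow. ∎

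### Motion along the boundary of a family

Fix a family and a saddle $O_j$ on its boundary. Take $g=\pm(G-G(O_j))$ with the sign that makes it positive in the family. We replace $(h,\theta)$ on the sections by coordinates adapted to $\mathcal T$.

On a section, $\mathcal T$ is a curve $\theta=\theta_0(h)$, $\varepsilon=0$, with $\theta_0(0)=0$. Extend $g$ from this curve as a function of $h$ alone. Put $\kappa=k(h)(\theta-\theta_0(h))$, with the nonzero analytic factor $k$ chosen so that $\xi=\kappa\,dg+O(|\kappa|^2+|\varepsilon|)$. Here $dg$ is the differential on $\mathcal T$.

Along a separatrix, both $\kappa=\delta\rho/g_p$ and the variation of the slope are constant for variations tangent to the stable or unstable manifold. Evaluating their ratio at the saddle by (10), we find
$$\theta=\pm c\kappa+O(|\kappa|^2+|g|)\ \text{ at exit},\qquad \theta=\mp c\kappa+O(|\kappa|^2+|g|)\ \text{ at entry}. \tag{13}$$
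The upper signs refer to inner families and the lower signs to outer ones.

The map from exit to entry along the loop $\sigma$ is analytic and has the form
$$g'=g+a_\sigma\kappa+O(|\kappa g|+|\kappa|^2+|\varepsilon|),\qquad \kappa'=\kappa+O(|\kappa|^2+|\varepsilon|), \tag{14}$$
where $a_\sigma=c\int_{-\infty}^{\infty}G_p^2\,dt>0$ is an integral along the loop. Only the value of $a_\sigma$ needs explanation. By (9), the unstable variation has $dg(\delta z)=c\kappa\int_{-\infty}^tG_p^2$, and the stable one with the same $\kappa$ has $dg(\delta z)=-c\kappa\int_t^\infty G_p^2$. Their difference is tangent to $\mathcal T$ and has $dg=a_\sigma\kappa$. Since the coordinate $g$ vanishes on the local stable and unstable manifolds, (14) follows.

Next consider the map from entry to exit past the saddle. We claim that it is holomorphic for small $g\neq0$ in the domain
$$|\arg g|<\pi/4,\qquad|\kappa|\le|g|^{1/4},\qquad|\varepsilon|\le|g|^{5/4},$$
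and satisfies
$$g'-g=O(|\kappa||g|^{3/4}+|\varepsilon||g|^{-1/4}),\qquad \kappa'-\kappa=O(|\kappa|^2|g|^{-1/4}+|\varepsilon|/|g|). \tag{15}$$

To prove this, take $\sigma'=\sigma$ for an inner family and $\sigma'=-\sigma$ for an outer one. Write $T=-\nu^{-1}\ln(\sigma\sigma'h)+w$. The first and third equations of (12) become
$$w=\nu^{-1}\ln\big(1+T\theta'+O(|h|^{1/2})\big),\qquad \theta'=-\theta-T\theta\theta'-\frac{e^{\nu w}\varepsilon}{\mu h}+O(|h|^{1/2}).$$
The contraction principle applies on $|w|\le|g|^{1/8}$, $|\theta'|\le C|g|^{1/4}$ with $C$ large. It yields $g'=O(|g|)$ and $\kappa'=O(|g|^{1/4})$.

At $\kappa=\varepsilon=0$ the orbit lies on $\mathcal T$. Hence $g'=g$ and $\kappa'=0$ there, and $\partial\kappa'/\partial\kappa=1$ by (9). These identities extend analytically from real to complex $g$. Cauchy's estimates in $(\kappa,\varepsilon)$ at fixed $g$ now give (15).

## 5 TIP drift between saddles

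We next construct orbit segments that cross an annulus, or enter a disc and come back, in about $N$ turns.

**Lemma 3.** *Choose a family and an initial and a final saddle on its boundary: the two ends of an annulus, in either order, or the same saddle twice for a disc. At each of them choose a loop bordering the family. For all large $N$ there are holomorphic functions $\Theta^{\rm out},\Theta^{\rm in}$ on $|h|,|h'|,|\varepsilon|\le N^{-5}$, real for real arguments, with the following properties.*

*(i) For real arguments, the initial exit point $(h,\Theta^{\rm out},\varepsilon)$ is joined to the final entry point $(h',\Theta^{\rm in},\varepsilon)$ by an orbit segment depending analytically on the arguments. On it $|\rho|<\delta$, and the range of $x$ is bounded independently of $N$.*

*(ii) As $N\to\infty$, $N\Theta^{\rm out}$ and $N\Theta^{\rm in}$ converge uniformly to nonzero constants. These are positive for an inner family and negative for an outer one.*

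*Proof.* **Step 1: the interior.** Let $\tau(z)$ be the period of the closed orbit through $z$. It is analytic in the family, including at a centre. The orbits of energy $E_0+\varepsilon$ are, up to a change of time, the zero-energy orbits of $\tau(z)(H-E_0-\varepsilon)$. Put $\xi=\eta/N$ and let $|\varepsilon|\le N^{-4}$. In the variables $(z,\eta)$ this flow has the Hamiltonian
$$L+\frac{c\,\tau\,\eta_2^2}{2N}+O(N^{-2}),\qquad L=\tau\,\eta\cdot V.$$

The flow of $L$ has period one. The time-one map is therefore $\mathrm{id}+N^{-1}X_Q+O(N^{-2})$, where $X_Q$ is the Hamiltonian vector field of the average
$$Q=\frac c2\oint\eta_2^2\,dt .$$
The integral is over one period of the flow of $\eta\cdot V$. By convergence of Euler's scheme, the $\lfloor tN\rfloor$-th iterate tends to the time-$t$ flow of $Q$. The convergence is uniform on a complex neighbourhood of any compact real orbit segment of $Q$. We call $t$ the slow time.

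The quadratic form $Q$ is positive definite in $\eta$. Indeed, $\dot\eta_2=2\eta_1\cos p$, and $\cos p$ vanishes identically neither on a closed orbit nor at a centre. So $\eta_2\equiv0$ forces $\eta=0$. Thus $Q$ generates the geodesic flow of a smooth rotationally symmetric metric. The geodesics with $L=0$ are its meridians. In a disc they pass through the centre and continue to the boundary.

For $\eta=N\kappa\,dg$, the speed $v=\sqrt{2Q}$ and the length $\ell$ along a meridian are given by
$$v=N|\kappa|\sqrt{A(g)},\qquad d\ell=\frac{|dg|}{\sqrt{A(g)}},\qquad A(g)=c\oint G_p^2\,dt .$$
At the boundary $A$ tends to $a>0$, the sum of the $a_\sigma$ over the bordering loops. The full meridian, from boundary to boundary, therefore has finite length $\ell_0$.

**Step 2: the boundary layer.** Start on the initial exit section with $|g|,|\varepsilon|\le N^{-4}$ and $\kappa=\zeta/N$. Let $\zeta$ range over a small complex disc about $\ell_0/\sqrt a$. One turn consists of (14) followed by (15), performed once for an inner family and twice for an outer one. Let $(g_n,\kappa_n)$ be the point after $n$ turns.

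Assume inductively that at all crossings after the start, $N\kappa$ is within relative error $1/10$ of $\zeta$. Assume likewise that $Ng$ is within relative error $1/10$ of $\zeta\sum a_\sigma$, the sum being over the loops traversed. Then (14) and (15) apply and give
$$\kappa_n-\kappa_{n-1}=O\big(N^{-2}(n/N)^{-1/4}\big),\qquad g_n-g_{n-1}=a\kappa_{n-1}+O\big(N^{-1}(n/N)^{3/4}\big).$$
Summation yields
$$N\kappa_n=\zeta+O\big((n/N)^{3/4}\big),\qquad g_n=a\zeta\,n/N+O\big((n/N)^{7/4}\big), \tag{16}$$
with the same errors at the intermediate crossings. This closes the induction for $n\le t_0N$, where $t_0>0$ is small and independent of $N$.

We claim that at $n=\lfloor t_0N\rfloor$ the pair $(\ell,v)$ tends to $(\sqrt a\,\zeta t_0,\sqrt a\,\zeta)$. First let $\zeta$ be real and $g_0=\varepsilon=0$. Use (16) up to $n=\lfloor tN\rfloor$, with $0<t<t_0$, and Step 1 after that. In the second stage the number of turns differs from the number of iterates by $O(1)$, because the flow of $L$ makes one turn per unit time. Geodesics have constant speed, so letting $N\to\infty$ and then $t\to0$ proves the claim in this case.

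By (16), $g_n$ and $N\kappa_n$ are bounded holomorphic functions of $(\zeta,g_0,\varepsilon)$. Vitali's theorem extends the convergence to complex $\zeta$, with $\ell$ and $v$ continued analytically. By Schwarz's lemma, taking $g_0,\varepsilon=O(N^{-5})$ changes the result by only $O(1/N)$. This proves the claim, uniformly in these parameters.

**Step 3: matching.** Continue this orbit by Step 1 to total slow time $1/3$. Apply the same construction backwards from the final entry section, with $\kappa=-\zeta'/N$, for slow time $2/3$. Put $v=\sqrt a\,\zeta$ and $v'=\sqrt{a'}\,\zeta'$, where $a'$ belongs to the final saddle.

For $v,v'$ near $\ell_0$, both orbits arrive near the closed orbit at $\ell=\ell_0/3$. A further bounded time brings them to a common local section. On its intersection with the energy level, length and speed are coordinates. As $N\to\infty$ the two points converge, uniformly on a complex neighbourhood, to
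$$(v/3,\ v)\qquad\text{and}\qquad(\ell_0-2v'/3,\ v').$$
Equating them gives the nondegenerate solution $v=v'=\ell_0$. For large $N$ the exact matching equations therefore have a unique nearby solution, holomorphic in $(h,h',\varepsilon)$.

Now (13) gives (ii). Outside the saddle neighbourhoods the orbit has $\xi=O(1/N)$ and stays near the family, which gives (i). ∎

We call these segments *links*. By local uniqueness, every orbit segment between the same sections that is close enough to a link is also a link.

## 6 Chaotic TIP diffusion

Consider a chain of links $\Gamma_k$, each ending at the saddle where the next one begins. At junction $k$ we join $\Gamma_k$ to $\Gamma_{k+1}$ by a passage from Lemma 2 with data $(\theta_k,\theta_k',T_k)$. The pieces form one orbit if each passage has energy $E_0+\varepsilon$ and
$$\theta_k=\Theta_k^{\rm in}(h_{k-1}^{\rm out},h_k^{\rm in},\varepsilon),\qquad \theta_k'=\Theta_{k+1}^{\rm out}(h_k^{\rm out},h_{k+1}^{\rm in},\varepsilon). \tag{17}$$

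Let $\bar\theta_k,\bar\theta_k'$ be the right sides at zero arguments, and define
$$B_k=-\mu\,\sigma_k\bar\theta_k\,\sigma_k'\bar\theta_k',\qquad T_k^*=-\frac1{\bar\theta_k}-\frac1{\bar\theta_k'},\qquad \phi_k(T)=B_k(T-T_k^*)e^{-\nu T}. \tag{18}$$
By (12), the energy condition at junction $k$ reads
$$\varepsilon=B_k(T_k-T_k^*+R_k)\,e^{-\nu T_k}, \tag{19}$$
where
$$B_kR_k=O\big(|T_k|(|\theta_k-\bar\theta_k|+|\theta_k'-\bar\theta_k'|)+|e^{-\nu T_k/2}|\big).$$

We can arrange $B_k>0$ whenever $\Gamma_k$ and $\Gamma_{k+1}$ belong to different families. By Lemma 3(ii), $\sigma\bar\theta$ has sign $\sigma$ at an inner end and $-\sigma$ at an outer end. Two inner families border opposite loops, so in that case $B_k>0$ automatically. If one end is outer, we place it on the same loop as the inner end. These choices are independent at different junctions.

### Proof of (b)

Given a walk, take for each step the link that crosses the annulus from $O_{j_n}$ to $O_{j_{n+1}}$. Wherever the walk reverses direction, insert a link through $\mathcal D_{j_n}$. Consecutive links then belong to different families, and we choose the loops so that all $B_k>0$. Fix one large $N$ for all links. Up to translation, only finitely many types of link occur.

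For small $\bar\varepsilon>0$, the equation $\phi_k(T)=\bar\varepsilon$ has a large root
$$\bar T_k=(\nu^{-1}+o(1))\ln(1/\bar\varepsilon).$$
Rewrite (19) as
$$T_k=\bar T_k+\frac1\nu\ln\left[\frac{\bar\varepsilon}{\varepsilon}\,\frac{T_k-T_k^*+R_k}{\bar T_k-T_k^*}\right]. \tag{20}$$
Set $\varepsilon=\bar\varepsilon$, and regard (17) and (20) as a fixed point problem on the polydisc
$$|\theta_k-\bar\theta_k|,\ |\theta_k'-\bar\theta_k'|\le\bar\varepsilon^{1/2},\qquad|T_k-\bar T_k|\le1/\nu . \tag{21}$$

On this polydisc all the $h$'s are at most $\bar\varepsilon^{1-o(1)}$. By Cauchy's estimate, the right sides of (17) differ from $\bar\theta_k,\bar\theta_k'$ by $O(N^5\bar\varepsilon^{1-o(1)})=o(\bar\varepsilon^{1/2})$. Also $R_k=o(1)$ and $\bar T_k-T_k^*\to\infty$, so the right side of (20) is $\bar T_k+o(1)$. These bounds are uniform in $k$ and in the walk. The contraction principle gives a real solution, and hence a $\delta$-bound orbit.

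Let $t_n$ be the time at which the annulus link leading to $O_{j_n}$ ends. The interval $[t_n,t_{n+1}]$ consists of one or two passages and as many links. The links have bounded duration and bounded extent in $x$. This proves (b). ∎

### Proof of (c)

The contraction couples only neighbouring junctions, so the orbit depends continuously on the walk in the product topology. By uniqueness, the construction commutes with the shift of $n$ and with the translation $j\mapsto j+2$.

The orbit also determines the walk. The links stay a fixed distance away from the saddles, whereas each junction passes arbitrarily close to its saddle when $\varepsilon$ is small. Modulo translations, the flow on these orbits is therefore conjugate to the suspension of the shift on walks, with the continuous roof function $t_1-t_0$. In particular, the orbits form a compact set.

Give the steps independent fair signs, and give $j_0$ a uniformly random parity. This measure is ergodic and has entropy $\ln2$. Its suspension is ergodic and, by Abramov's formula, has entropy $(\ln2)/\bar t$, where $\bar t$ is the mean of $t_1-t_0$. One passage and two passages are equally likely, so
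$$\bar t=\big(3/(2\nu)+o(1)\big)\ln(1/\varepsilon).$$

Let $n(t)$ be the number of steps made by time $t$. Then
$$x_1(t)-x_1(0)=\pi(j_{n(t)}-j_0)+O(1),$$
and $n(t)/t\to1/\bar t$ almost surely. Donsker's theorem for the simple random walk remains valid under such a time change. It also remains valid under the absolutely continuous change of measure caused by the suspension [15, Sect. 14]. This gives the Brownian limit with $D=\pi^2/\bar t$, which is (5). ∎

## 7 Ballistic TIP propagation

To prove (a) for $F<\lambda$, we find a stable orbit that is periodic up to translation by one cell. The function $\phi_k$ has a maximum at $T=T_k^*+1/\nu$, a consequence of the Jordan block in (11). We arrange for exactly one junction to pass through this maximum.

### A periodic family whose energy turns back

Take three links $\Gamma_1,\Gamma_2,\Gamma_3$ leading from $O_0$ to $O_2$. They run through $\mathcal A_0,\mathcal D_1,\mathcal A_1$ if $F<F_*$, and through $\mathcal A_0,\mathcal A_1,\mathcal D_2$ if $F>F_*$. In both cases their types are inner, outer, inner. Repeat them by translation, choosing the loops so that $B_1,B_2,B_3>0$.

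In Lemma 3 use the values $N$, $MN$ and $M^2N$ for the three links, where $M$ is a large fixed integer and $N\to\infty$. Lemma 3(ii) and (18) give
$$T_1^*>0,\qquad T_2^*,T_3^*<0,\qquad |T_k^*|\asymp N,\qquad B_k\asymp N^{-2}.$$

Prescribe $T_1=T_1^*+\gamma/\nu$ with $\frac12\le\gamma\le2$, and put $\bar\varepsilon=\phi_1(T_1)$. This is exponentially small in $N$. For $k=2,3$ the equation $\phi_k(T)=\bar\varepsilon$ has a root $\bar T_k=T_1^*+O(\ln N)$, and $\bar T_k-T_k^*\to\infty$.

Now use (19) with $k=1$ as the definition of $\varepsilon$. There remain eight unknowns, the six slopes together with $T_2$ and $T_3$. Their equations are (17) for $k=1,2,3$ and (20) for $k=2,3$. The estimates of Section 6 still hold on (21), since every power of $N$ is $\bar\varepsilon^{-o(1)}$. In particular $R_1=o(1)$, so $\varepsilon/\bar\varepsilon=1+o(1)$.

The contraction principle gives a nondegenerate solution, analytic in $\gamma$. We obtain a family of $\delta$-bound orbits that advance by $2\pi$ in each period, with
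$$\varepsilon(\gamma)=\nu^{-1}B_1e^{-\nu T_1^*}\big(\gamma e^{-\gamma}+o(1)\big). \tag{22}$$
Fix $N$ large. Then $\varepsilon(1)$ exceeds both $\varepsilon(\frac12)$ and $\varepsilon(2)$, so $d\varepsilon/d\gamma$ takes both signs.

### Stability

Let $y=(h,\theta)$ be coordinates on the entry section of junction 1. Let $\Pi_\varepsilon$ be the map obtained by following the flow through one period and translating back by $2\pi$. It is analytic and preserves an area form. The curve $(y(\gamma),\varepsilon(\gamma))$ consists of zeros of
$$\Phi(y,\varepsilon)=\Pi_\varepsilon(y)-y.$$
Its tangent vector is nonzero, because the transit time $T_1$ is a smooth function of $(y,\varepsilon)$ and $dT_1/d\gamma\ne0$.

The $2\times3$ matrix $d\Phi$ has rank two along this curve. Indeed, a vector in its kernel gives a periodic variation of the orbit, and so a solution of the linearization of (17) and (19). By nondegeneracy, this solution vanishes if $\delta T_1=0$. The kernel is thus one-dimensional.

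Both the tangent vector and the cross product of the two rows of $d\Phi$ span the kernel. Comparing their $\varepsilon$-components gives
$$2-\operatorname{tr}d\Pi_\varepsilon=\det(d\Pi_\varepsilon-I)=\chi(\gamma)\,\frac{d\varepsilon}{d\gamma},$$
where $\chi$ is continuous and nowhere zero. The trace therefore takes values on both sides of 2.

It follows that on some interval of $\gamma$ the trace lies in $(-2,2)$ and has nonzero derivative. On that interval $d\varepsilon/d\gamma\neq0$. So there is an interval of energies in which the fixed point is elliptic and its rotation number has nonzero derivative in $\varepsilon$. For almost every such energy the rotation number is Diophantine.

We now use Herman's last geometric theorem, as proved by Fayad and Krikorian [16]. It implies that an elliptic fixed point of a smooth area-preserving map, with Diophantine rotation number, is surrounded by invariant curves arbitrarily close to it. No twist condition is required.

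Every orbit starting inside a small such curve is $\delta$-bound and advances by $2\pi$ at each return. The return times are bounded above and away from zero. By Birkhoff's ergodic theorem, $x_1(t)/t$ has a positive limit for almost every such orbit. Integration along the flow and over the energy gives a set of positive Lebesgue measure. Time reversal, $p_i\mapsto-p_i$, gives negative velocities. This proves (a) for $F<\lambda$.

### The case $F>\lambda$

Here $\dot p>0$ near $\mathcal T$, so $p=0$ is a global section there. On it put $g=G(x,0)$, taken modulo $2\pi F$, and $\kappa=P/G_x$. Then $P\,dx=\kappa\,dg$. The return map on an energy level preserves $\oint\kappa\,dg$. Hence it preserves area, and every curve around the cylinder meets its image.

By (9) the map has the form
$$g'=g+A(g)\kappa+O(\kappa^2+|\varepsilon|),\qquad \kappa'=\kappa-\tfrac12\frac{dA}{dg}\kappa^2+O(|\kappa|^3+|\varepsilon|).$$
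The coefficient of $\kappa^2$ in the second equation is forced by area preservation. Take $|\varepsilon|\le N^{-3}$, $\ell=\int dg/\sqrt A$ and $v=N\kappa\sqrt A\in[1,2]$. The map becomes
$$\ell'=\ell+v/N+O(N^{-2}),\qquad v'=v+O(N^{-2}),$$
with analytic remainders bounded on a fixed complex neighbourhood.

By Moser's small twist theorem [17], for large $N$ such a map with the intersection property has invariant curves in any prescribed subannulus. Two disjoint curves bound an invariant annulus. In it $g$ increases by at least a fixed positive amount at each return. Since $g=-Fx+O(1)$, the motion is ballistic. Birkhoff's theorem, integration over the energy and time reversal finish the proof of (a) as before. ∎

## 8 TIP with short range interactions and in 2D

The theorem uses $W$ only near $r_0$. The corollary therefore extends to any analytic interaction with $W'(r)\to0$ and $W''(r)\ne0$ at large $r$. Examples are Yukawa, Gaussian and dipolar interactions of any nonzero strength. An interaction that vanishes near all odd multiples of $\pi$ has $c=0$ and is not covered. This is the case for the interaction of range $b=1$ in Section 3 of [8].

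In the 2D model of [8], each particle has the Hamiltonian (1) in both $x$ and $y$, and the interaction is
$$U\big((x_2-x_1)^2+(y_2-y_1)^2+b^2\big)^{-1/2}.$$
The subspace $y_1=y_2$, $p_{y_1}=p_{y_2}$ is invariant, and on it the $x$ variables obey exactly the 1D Coulomb equations. Thus ballistic and chaotic bound pairs, moving along a lattice axis, exist in 2D for every $\lambda>2$ and $U\neq0$. This argument does not give positive measure in the 2D phase space.

## 9 Discussion

The absence of a threshold is consistent with KAM theory. The map $(x,p)\mapsto(x+\pi,\pi-p)$ sends each orbit of (1) to an orbit with opposite energy and the same period. At $U=0$ the whole level $E=0$ is therefore in $1{:}1$ resonance, and the isoenergetic KAM theorem does not apply to it. Our orbits have energies near $E_0=W(r_0)$, which approaches this level as $U\to0$.

For $b=1$ and $r_0=\pi$ we have $E_0=U/\sqrt{\pi^2+1}$. This is close to the value $U/\pi$ at which the measure of delocalized orbits peaks in [8]. The delocalized orbits displayed there for $U=1,6,12$ have energies $0.42$, $1.884$ and $3.876$. These lie slightly above $E_0\approx0.30$, $1.82$ and $3.64$, on the side singled out in (b).

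Part (a) also fixes the long-time growth of the second moment. Suppose the theorem applies with $r_0=\pi$, and distribute both particles uniformly over the phase space of one cell. Every ballistic pair with small $\delta$ passes through that cell, so a positive fraction of the ensemble is ballistic. Fatou's lemma and the bound $|\dot x_i|\le2$ then give $\langle x_1^2+x_2^2\rangle\asymp t^2$. We have no useful lower bound on the ballistic fraction. For $|F|<\lambda$ the islands we construct occupy exponentially narrow energy intervals and could easily be missed in simulations.

The Brownian limit in (c) refers to the invariant measure built in Section 6, so (5) is not the diffusion rate measured in [8]. Whether a set of positive Lebesgue measure diffuses remains open. It is also open whether quantization of the ballistic orbits accounts for the propagating quantum pairs of [5,6].
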